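\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\OutIsom}{OutIsom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\isom}{\overset{\sim}{\to}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\renewcommand{\labelenumi}{(\roman{enumi})}

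\begin{document}

\title[The Neukirch--Uchida theorem via a single prime]{The Neukirch--Uchida theorem for infinite algebraic extensions via a single prime: with an application to pro-$l$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l$ be a prime number. Minamide, Sawada and Tsujimura extended the Neukirch--Uchida theorem to pairs of $l$-quasi-number fields, that is, algebraic extensions of $\Q$ whose Galois closure has degree not divisible by $l^\infty$. We replace the condition on the Galois closure by the same condition on the field itself, together with a mild condition on ramification at the single prime $l$, and we assume nothing about the second field. For example, every algebraic extension of $\Q$ of odd degree that is unramified at $2$ is determined by its absolute Galois group among all algebraic extensions of $\Q$. For such fields the decomposition groups need not determine the residue characteristics. We recover these from algebraic Hecke characters and the $l$-adic six exponentials theorem. We also show that, if $l$-adic logarithms of algebraic numbers satisfy the expected algebraic independence, then an $l$-quasi-number field containing the $l$-th roots of unity is determined by its maximal pro-$l$ Galois group.
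\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime number $l$ and an algebraic closure $\Qbar$ of $\Q$. For $i=1,2$, let $\Omega_i/K_i$ be a Galois extension of subfields of $\Qbar$. We call a continuous isomorphism
\[
\varphi:\Gal(\Omega_1/K_1)\isom\Gal(\Omega_2/K_2)
\]
\emph{field-theoretic} if there is a unique isomorphism $\tau:\Omega_1\isom\Omega_2$ such that $\tau(K_1)=K_2$ and $\varphi(x)=\tau x\tau^{-1}$ for all $x$. The starting point of the subject is the following theorem \cite{N}, \cite{U1}.

\begin{thm}[Neukirch--Uchida]
If $K_1$, $K_2$ are number fields, then every isomorphism $G_{K_1}\isom G_{K_2}$ of absolute Galois groups is field-theoretic.
\end{thm}

For number fields, much smaller quotients of the absolute Galois group are now known to determine the field; see \cite{U2}, \cite{ST}, \cite{Sh1}, \cite{KS}. Less is known in infinite degree. Call a supernatural number \emph{$l$-finite} if it is not divisible by $l^\infty$, and call a field $K\subseteq\Qbar$ \emph{$l$-finite} if $[K:\Q]$ is $l$-finite. Write $\widetilde K$ for the Galois closure of $K$ over $\Q$. In the terminology of \cite{MST}, $K$ is an \emph{$l$-quasi-number field} if $\widetilde K$ is $l$-finite.

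\begin{thm}[Minamide--Sawada--Tsujimura {\cite[Theorem D]{MST}}]\label{MSTthm}
If $K_1$, $K_2$ are both $l$-quasi-number fields, then the natural map
\[
\Isom(K_2,K_1)\to\OutIsom(G_{K_1},G_{K_2})
\]
from field isomorphisms to outer isomorphisms is bijective.
\end{thm}

An earlier theorem of Ozaki, recalled in \cite[Remark 4.12.1]{MST}, treats certain finite extensions of Galois extensions of $\Q$ whose degree is prime to infinitely many primes. Both results restrict the global degree of the Galois closure. They do not apply to a field as simple as $\Q(3^{1/n}: n\text{ odd})\subseteq\mathbb{R}$, whose Galois closure has degree divisible by every positive integer.

Our main theorem removes this restriction. Write $e(K)$ for the ramification index of $l$ in $\widetilde K$. We say that $K$ is \emph{$l$-admissible} if
\begin{itemize}
\item $K$ is $l$-finite, and
\item for every $n$ there is a prime $q\ne l$ such that $e(K)$ is $q$-finite and the order of $l$ modulo $q$ is divisible by $l^n$.
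\end{itemize}
The second condition concerns only tame ramification above $l$. It holds if the ramification indices of $K$ above $l$ are bounded, and it also holds if the residue degree of $l$ in $\widetilde K$ is $l$-finite (Proposition \ref{admissible}). In particular, every $l$-quasi-number field is $l$-admissible, and the field of odd roots of $3$ above is $2$-admissible.

\begin{introthm}\label{thmA}
Let $K_1$ be an $l$-admissible field and $K_2$ an arbitrary algebraic extension of $\Q$. Then every isomorphism $G_{K_1}\isom G_{K_2}$ is field-theoretic, and the natural map
\[
\Isom(K_2,K_1)\to\OutIsom(G_{K_1},G_{K_2})
\]
is bijective. More generally, if $\Omega_i/K_i$ are Galois extensions such that $\Omega_i$ has no nontrivial abelian extension, then every isomorphism $\Gal(\Omega_1/K_1)\isom\Gal(\Omega_2/K_2)$ is field-theoretic.
\end{introthm}

Since $K_2$ is arbitrary, this contains both Theorem \ref{MSTthm} and Ozaki's theorem. It also answers affirmatively the question in \cite[Remark 4.12.1]{MST} of whether the two fields in Theorem \ref{MSTthm} may be quasi-number fields for different primes. The following special case makes no reference to Galois closures.

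\begin{introcor}\label{corB}
Let $K\subseteq\Qbar$. Suppose that some prime $l$ is unramified in $K$ and divides $[K:\Q]$ only finitely many times. Then every continuous injective homomorphism $G_K\to G_\Q$ is conjugation by a unique element of $G_\Q$.
\end{introcor}

The new difficulty lies in the residue characteristics. In \cite[Corollary 4.6]{MST} they are read off from wild inertia. For an $l$-admissible field, all decomposition groups at finite places away from $l$ may be pro-$l$ (Example \ref{sylowexample}), so there may be no wild inertia to use. We argue globally instead. If $\varphi$ respects the inertia groups above $l$, and respects the topology on the set of places above $l$, then it carries certain algebraic Hecke characters to algebraic Hecke characters of a \emph{number field}. Comparing values at Frobenius elements over $p$ and $p'$ produces three independent logarithms of algebraic numbers that remain such logarithms after multiplication by $\log p'/\log p$. The six exponentials theorem then forces $p=p'$.

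This argument gives a criterion that applies to every $l$-finite field. For a prime $r$, call a field \emph{$r$-closed} if it contains the $r$-th roots of unity and each of its elements is an $r$-th power. Write $X_i$ for the profinite space of places of $\Omega_i$ above $l$, and $W_{i,v}\subseteq\Gal(\Omega_i/K_i)$ for the wild inertia group at $v\in X_i$.

\begin{introthm}\label{thmC}
Suppose that $K_1$ is $l$-finite, that $\Omega_1$ and $\Omega_2$ are $l$-closed, and that $\Omega_1$ contains an imaginary quadratic field in which $l$ splits. Then $\varphi$ is field-theoretic if and only if there is a continuous map $g:X_2\to X_1$ such that
\[
\varphi^{-1}(W_{2,w})\subseteq W_{1,g(w)}
\]
for every $w\in X_2$ at which the local degree of $K_2$ is $l$-finite.
\end{introthm}

Our second application shrinks the Galois group in Theorem \ref{MSTthm}. Consider the following statement, often called the weak $l$-adic Schanuel conjecture.
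\begin{quotation}
\noindent $(\mathrm{AI}_l)$: If $l$-adic logarithms of algebraic numbers are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{quotation}
Assuming $(\mathrm{AI}_l)$, Shimizu \cite{Sh2} has proved the pro-$l$ Neukirch--Uchida theorem for number fields when $l=2$ or one of the fields has a complex place. He also announces an unconditional proof for number fields containing the $l$-th roots of unity, and reports that OpenAI has announced a proof of $(\mathrm{AI}_l)$. We keep $(\mathrm{AI}_l)$ as an explicit hypothesis. It is used only in part (ii) of the next theorem.

\begin{introthm}\label{thmD}
Let $K_1$ be an $l$-quasi-number field, let $K_2$ be arbitrary, and suppose that $\Omega_1$ and $\Omega_2$ are $l$-closed.
\begin{enumerate}
\item The isomorphism $\varphi$ induces a homeomorphism $X_1\to X_2$, $v\mapsto\varphi(v)$. If $\varphi(W_{1,v})=W_{2,\varphi(v)}$ for all $v\in X_1$, and $\Omega_1$ contains an imaginary quadratic field in which $l$ splits, then $\varphi$ is field-theoretic.
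\item If $(\mathrm{AI}_l)$ holds, then $\varphi$ is always field-theoretic.
\end{enumerate}
\end{introthm}

If $K_i$ contains the $l$-th roots of unity, one may take $\Omega_i$ to be its maximal pro-$l$ extension. Thus, under $(\mathrm{AI}_2)$, every $2$-quasi-number field is determined among all algebraic extensions of $\Q$ by its maximal pro-$2$ Galois group.

The statement one would most like is Theorem \ref{thmA} for every $l$-finite field $K_1$, including the fixed field of a Sylow $l$-subgroup of $G_\Q$. We have neither proved nor disproved it. Theorem \ref{thmC} reduces it to a question about the places above $l$. The other condition in the definition of $l$-admissibility cannot be omitted (Remark \ref{poprem}).

Several ingredients come from earlier work. The detection of decomposition groups through Brauer groups is Neukirch's \cite{N}; versions close to ours are in \cite[Proposition 4.4]{MST} and \cite{KS}. The plan of first matching conjugacy classes of pro-$l$ pro-cyclic subgroups, and then deducing innerness, is that of \cite{MST}. For the second step we use regular modules, as in \cite{U1}, \cite{U2}, \cite{JR}, \cite{So}. Serre \cite[Chapter III]{Se2} applied the six exponentials theorem to abelian $l$-adic representations. The comparison of residue characteristics through $l$-adic logarithms at Frobenius elements appears, for number fields, in \cite{Sh2}, where the idea is credited to Takahashi.

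In \S\ref{secgroup} we prove the group-theoretic criterion for innerness. In \S\ref{seclocal} we construct the local correspondence and reduce everything to the preservation of residue characteristics. Theorem \ref{thmC} is proved in \S\ref{secchar}, Theorem \ref{thmA} and Corollary \ref{corB} in \S\ref{secNU}, and Theorem \ref{thmD} in \S\ref{secprol}.

\section*{Notations and conventions}

\textbf{Numbers:} The prime $l$ is fixed throughout. We write $\mu_n$ for the group of $n$-th roots of unity, and $\log$ for the $l$-adic logarithm on the units of $\Qbar_l$. Its kernel consists of the roots of unity. The logarithms of those units that are algebraic over $\Q$ form a $\Q$-vector space, denoted by $\mathcal L$.

\textbf{Fields:} A number field is a finite extension of $\Q$. Places are nonarchimedean, and $p_v$ is the residue characteristic of $v$. The places of a field $\Omega\subseteq\Qbar$ above a given prime form a metrizable profinite space; the space of all places is the disjoint union of these. If $K\subseteq\Omega$ and $v$ is a place of $\Omega$, then $K_v$ is the union of the completions at $v$ of the number fields in $K$. We say that $v$ is \emph{$l$-finite for $K$} if $[K_v:\Q_{p_v}]$ is $l$-finite. This property does not change when $K$ is replaced by a finite extension. We use class field theory freely; see \cite{NSW}.

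\textbf{Groups:} Subgroups of profinite groups are closed, homomorphisms are continuous, and $\langle x\rangle$ is the closed subgroup generated by $x$. We call $x$ an \emph{$l$-element} if $\langle x\rangle$ is pro-$l$. Two homomorphisms to an abelian pro-$l$ group are equal if they agree on a Sylow $l$-subgroup. For a place $v$ of $\Qbar$, the decomposition and inertia groups in $G_\Q$ are $D_v$ and $I_v$. We write $\chi:G_\Q\to\Z_l^\times$ for the cyclotomic character and put $\lambda=\log\circ\chi$.

\section{Families preserving isomorphisms for subgroups of $l$-finite index}\label{secgroup}

In this section $G$ is the absolute Galois group of a Hilbertian field; later we take $G=G_\Q$. For an open subgroup $U\subseteq G$, let $M(U)$ be the maximal abelian quotient of $U$ of exponent $l$, written additively. The normalizer of $U$ acts on $M(U)$ by conjugation.

\begin{lem}\label{regular}
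Let $V\subseteq U$ be open subgroups of $G$, with $V$ normal in $G$, and let $j:M(V)\to M(U)$ be the natural map. If $\sigma\in G$ and $j\sigma-j$ has finite image, then $\sigma\in U$.
\end{lem}

\begin{proof}
Let $n\ge1$ and $A=\F_l[G/V]^n$. Over a Hilbertian field, every finite split embedding problem with abelian kernel has a surjective solution \cite[Proposition 16.4.5]{FJ}. So there is a surjection $G\to A\rtimes G/V$ lifting $G\to G/V$, and it maps $V$ onto $A$. Let $s:A\to\F_l^n$ be the sum of the coefficients at the elements of $U/V$. Since $s$ is $U/V$-invariant, it extends to a homomorphism on $A\rtimes U/V$, which induces $s':M(U)\to\F_l^n$.

Suppose that $\sigma\notin U$. If $a\in A$ has coefficient $b$ at the identity and $0$ elsewhere, then $s(\sigma a)-s(a)=-b$. Hence $s'\circ(j\sigma-j)$ is surjective. As $n$ is arbitrary, $j\sigma-j$ has infinite image.
\end{proof}

\begin{thm}\label{inner}
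For $i=1,2$, let $H_i\subseteq G$ be a subgroup, and let $\rho_i:H_i\to\Pi$ be a surjection onto a profinite group $\Pi$ whose kernel $N_i$ has no quotient of order $l$. Suppose that
\begin{itemize}
\item $[G:H_1]$ is $l$-finite;
\item there is an open subgroup $V_0\subseteq G$ such that, for every $l$-element $x\in H_1\cap V_0$, there is $y\in H_2$ with $\rho_2(y)=\rho_1(x)$ and with $\langle y\rangle$ conjugate to $\langle x\rangle$ in $G$.
\end{itemize}
Then there is $\tau\in G$ such that $\tau H_1\tau^{-1}=H_2$ and $\rho_2(\tau h\tau^{-1})=\rho_1(h)$ for all $h\in H_1$. The coset $\tau N_1$ is unique.
\end{thm}

\begin{proof}
Let $V\subseteq V_0$ be an open normal subgroup of $G$, so small that the index $[V:H_1\cap V]=[H_1V:H_1]$ is prime to $l$. Let $P$ be a Sylow $l$-subgroup of $H_1\cap V$. It is also a Sylow $l$-subgroup of $V$, so the projection $V\to M(V)$, $x\mapsto[x]$, is surjective on $P$. Call $(h_1,h_2)\in H_1\times H_2$ a \emph{compatible pair} if $\rho_1(h_1)=\rho_2(h_2)$.

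\begin{quotation}
Claim \ref*{inner}.A: There is $\sigma\in G$ such that $h_2\sigma h_1^{-1}\sigma^{-1}\in N_2V$ for all compatible pairs $(h_1,h_2)$.
\end{quotation}

Put $U=N_2V$, which is normalized by $H_2$, and let $j:M(V)\to M(U)$ be the natural map. The projection $\pi:U\to M(U)$ kills $N_2$. Hence $\pi=\bar\pi\rho_2$ on $H_2\cap V$, for a homomorphism $\bar\pi$ defined on the normal subgroup $\Pi'=\rho_2(H_2\cap V)$ of $\Pi$. Put $R=V\cap\rho_1^{-1}(\Pi')$, a normal subgroup of $H_1$, and put $t=\bar\pi\rho_1:R\to M(U)$.

Let $x\in P$. The element $y$ given by the hypothesis has the form $\sigma x^a\sigma^{-1}$, with $\sigma\in G$ and $a\in\Z_l^\times$. In particular $y\in V$. Therefore $x\in R$, and
\begin{equation}\label{pointwise}
t(x)=\pi(y)=a\,j(\sigma[x]).
\end{equation}
So there is a homomorphism $T:M(V)\to M(U)$ with $t(x)=T[x]$ for $x\in P$. Since $P$ is a Sylow $l$-subgroup of $R$, this equality holds on all of $R$. It follows that $Th_1=h_2T$ for every compatible pair.

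By \eqref{pointwise}, $M(V)$ is the union of the finitely many closed subgroups $\ker(T-aj\sigma)$, where $a\in\F_l^\times$ and $\sigma\in G/V$. One of them is open. For this pair $(a,\sigma)$ the map $T-aj\sigma$ has finite image, and hence so does $jh_2\sigma-j\sigma h_1$ for every compatible pair. Composing with $(\sigma h_1)^{-1}$ and applying Lemma \ref{regular} proves the claim.

The elements $\sigma$ as in the claim form a nonempty closed subset of $G$, which shrinks with $V$. Let $\tau$ lie in all these subsets. Then $\tau h_1\tau^{-1}\in N_2h_2$ for every compatible pair. After conjugating $(H_2,\rho_2)$, we may assume that $\tau=1$. Thus $H_1\subseteq H_2$ and $\rho_2|_{H_1}=\rho_1$.

\begin{quotation}
Claim \ref*{inner}.B: If $g\in G$ satisfies $gH_1g^{-1}\subseteq H_2$ and $\rho_2(ghg^{-1})=\rho_1(h)$ for all $h\in H_1$, then $g\in N_1$.
\end{quotation}

This time put $U=N_1V$, and define $\pi$ and $j$ accordingly. As before, $\pi=\bar\pi\rho_1$ on $H_1\cap V$, for a homomorphism $\bar\pi$ on $\Pi''=\rho_1(H_1\cap V)$. The group $R'=V\cap\rho_2^{-1}(\Pi'')$ has $P$ as a Sylow $l$-subgroup, so $\pi=\bar\pi\rho_2$ on $R'$. For $x\in P$ we have $gxg^{-1}\in R'$, whence $\pi(gxg^{-1})=\bar\pi\rho_1(x)=\pi(x)$. Thus $jg=j$, and Lemma \ref{regular} gives $g\in N_1V$. Letting $V$ shrink proves the claim.

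Claim \ref*{inner}.B applies to every $g\in N_2$. Hence $N_2\subseteq N_1$ and $H_2=H_1N_2=H_1$. The same claim gives the uniqueness of $\tau N_1$.
\end{proof}

\begin{rem}
When $N_1=N_2=1$, the theorem says that an isomorphism $H_1\isom H_2$ that is families preserving in $G$, in the sense of \cite{MST}, is induced by an inner automorphism of $G$ as soon as $[G:H_1]$ is $l$-finite. Unlike \cite[Theorem B]{MST}, this does not require $H_1$ to contain a nontrivial normal subgroup of $G$.
\end{rem}

\section{The local correspondence}\label{seclocal}

For the rest of the paper, $\Omega_i/K_i$ $(i=1,2)$ are Galois extensions of subfields of $\Qbar$ with $\Omega_i$ $l$-closed. We put $\Pi_i=\Gal(\Omega_i/K_i)$, write $\rho_i:G_{K_i}\to\Pi_i$ for the projection and $\Pi_{i,v}$ for the decomposition group at $v$, and fix an isomorphism
\[
\varphi:\Pi_1\isom\Pi_2.
\]
Since $\Omega_i$ contains $\mu_{l^\infty}$, both $\chi$ and $\lambda$ are defined on $\Pi_i$.

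We begin by showing that an $l$-finite field has many $l$-finite places; compare \cite[Proposition 4.7]{MST}.

\begin{lem}\label{places}
\mbox{}
\begin{enumerate}
\item Let $E\subseteq K$ be a number field with $l\nmid[K:E]$. Then every place $u$ of $E$ extends to a place $v$ of $K$ with $l\nmid[K_v:E_u]$.
\item If $K$ is $l$-finite and $K\subseteq\Omega\subseteq\Qbar$, then the places of $\Omega$ that are $l$-finite for $K$ are dense.
\end{enumerate}
\end{lem}

\begin{proof}
For a number field $E'$ between $E$ and $K$, the sum $\sum_{u'\mid u}[E'_{u'}:E_u]=[E':E]$ is prime to $l$. So the places $u'\mid u$ with $l\nmid[E'_{u'}:E_u]$ form a nonempty finite set. The inverse limit of these sets is nonempty, which proves (i). For (ii), every nonempty open set contains all places above some place of a number field $E\subseteq\Omega$. After enlarging $E$ inside $KE$, we have $l\nmid[KE:E]$, and (i) applies.
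\end{proof}

\begin{defi}\label{approxdef}
Let $x\in G_K$ be an $l$-element and $V\subseteq G_\Q$ an open normal subgroup. A place $v$ of $\Qbar$ \emph{approximates} $(x,V)$ if
\begin{itemize}
\item[(a)] $p_v\ne l$, $I_v\subseteq V$, and $D_vV=\langle x\rangle V$;
\item[(b)] $G_K$ contains a Sylow $l$-subgroup of $D_v$.
\end{itemize}
In that case $v$ is $l$-finite for $K$, and $xV$ contains an $l$-element of $G_K\cap D_v$.
\end{defi}

\begin{lem}\label{cheb}
Let $x$ and $V$ be as above, and let $E\subseteq K$ be the fixed field of $G_KV$.
\begin{enumerate}
\item There are infinitely many places $u$ of $E$ with $E_u=\Q_{p_u}$ such that every place of $K$ above $u$ extends to a place of $\Qbar$ satisfying \textup{(a)}.
\item If $K$ is $l$-finite and $V$ is small enough, then some place approximates $(x,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Chebotarev density theorem, there are places $v_0$ satisfying (a) above infinitely many primes. Put $u=v_0|_E$. Since $D_{v_0}\subseteq G_E$, we have $E_u=\Q_{p_u}$. Since $G_E=G_KV$, every place of $K$ above $u$ is the restriction of $gv_0$ for some $g\in V$, and $gv_0$ also satisfies (a). This proves (i). In the situation of (ii) we have $l\nmid[K:E]$. By Lemma \ref{places}, the place of $K$ can be chosen with local degree prime to $l$, which is condition (b).
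\end{proof}

\begin{prop}\label{correspondence}
There is a unique bijection $v\mapsto\varphi(v)$, from the places of $\Omega_1$ that are $l$-finite for $K_1$ to the places of $\Omega_2$ that are $l$-finite for $K_2$, such that $\varphi(\Pi_{1,v})=\Pi_{2,\varphi(v)}$. It has the following properties.
\begin{enumerate}
\item A subgroup of $l$-finite index in $\Pi_{2,\varphi(v)}$ fixes no place other than $\varphi(v)$.
\item We have $p_v=l$ if and only if $p_{\varphi(v)}=l$.
\item If $p_v\ne l$, then $\chi(\varphi(x))=\chi(x)$ for every $l$-element $x\in\Pi_{1,v}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E\subseteq\Qbar$ contain $\mu_{2l}$, so that $E$ is totally imaginary. Taking direct limits over number fields, class field theory gives three facts. First, $\Br(E_v)[l]$ has order $l$ if $v$ is $l$-finite for $E$, and is trivial otherwise. Second, $\Br(E)[l]\to\prod_v\Br(E_v)[l]$ is injective: the nonempty finite sets of places at which a nonzero class survives over the various number fields have a nonempty inverse limit. Third, this map is surjective onto every finite subproduct. Consequently, $\Br(E)[l]$ has order $l$ if and only if $E$ has exactly one $l$-finite place.

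Drop the index $i$. By approximation, each $\Omega_v$ is $l$-closed. As $\mu_{l^\infty}\subseteq\Omega$, no place is $l$-finite for $\Omega$, so $\Br(\Omega_v)[l]$ and $\Br(\Omega)[l]$ vanish. For $K(\mu_{2l})\subseteq E\subseteq\Omega$, the Kummer sequence therefore gives compatible isomorphisms
\begin{equation}\label{brauer}
H^2(\Gal(\Omega/E),\F_l)\cong\Br(E)[l],\qquad H^2(\Gal(\Omega_v/E_v),\F_l)\cong\Br(E_v)[l].
\end{equation}

Say that a subgroup $J\subseteq\Pi$ satisfies $(\dagger)$ if $H^2(U,\F_l)$ has order $l$ for all sufficiently small open subgroups $U\subseteq J$. If $J$ fixes a place $v$, then by \eqref{brauer} it satisfies $(\dagger)$ if and only if $v$ is $l$-finite for the fixed field $\Omega^J$. Now let $J$ be any subgroup satisfying $(\dagger)$. For small $U$, the field $\Omega^U$ has exactly one $l$-finite place. These fields exhaust $\Omega$, so exactly one place of $\Omega$ is $l$-finite for $\Omega^J$. This place is fixed by $J$, and by the previous observation it is the only place fixed by $J$. It is also $l$-finite for $K$.

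If $v$ is $l$-finite for $K_1$, it follows that $\varphi(\Pi_{1,v})\subseteq\Pi_{2,w}$ for a unique $w$, and that $w$ is $l$-finite for $K_2$. Likewise $\varphi^{-1}(\Pi_{2,w})\subseteq\Pi_{1,v'}$ for some $v'$. Then $\Pi_{1,v}$ fixes $v'$, so $v'=v$. This gives the bijection. A subgroup as in (i) satisfies $(\dagger)$, so (i) holds.

If $p_v\ne l$, then $\dim H^1(U,\F_l)\le2$ for every open $U\subseteq\Pi_v$. Suppose that $p_v=l$, and put $k=K_v(\mu_l)$. Choose $k_0\subseteq k$ finite over $\Q_l(\mu_l)$ with $l\nmid[k:k_0]$. Then $k_0^\times/k_0^{\times l}$, which has dimension $[k_0:\Q_l]+2\ge3$, injects into $k^\times/k^{\times l}\cong H^1(\Gal(\Omega_v/k),\F_l)$. This proves (ii).

Finally, let $p=p_v\ne l$. The field $\Omega_v$ contains $\mu_{l^\infty}$ and all $l$-power roots of $p$, so its absolute Galois group has order prime to $l$. A Sylow $l$-subgroup $P$ of $\Pi_v$ is therefore identified with an open subgroup of a Sylow $l$-subgroup of $G_{\Q_p}$. Its inertia subgroup is isomorphic to $\Z_l$, and the quotient, also isomorphic to $\Z_l$, acts on it faithfully through $\chi$. So the inertia subgroup is the centralizer of the commutator subgroup of $P$, and $\chi|_P$ is determined by the group $P$. This proves (iii).
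\end{proof}

The reciprocity law for Brauer groups survives at $l$ exactly when the field is $l$-finite. We use this to transfer $l$-finiteness from $K_1$ to $K_2$.

\begin{prop}\label{transfer}
If $K_1$ is $l$-finite, then $K_2$ is $l$-finite and $\lambda\circ\varphi=\lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{cheb}(ii) and Proposition \ref{correspondence}(iii), the homomorphisms $\lambda\varphi\rho_1$ and $\lambda$ agree on a dense subset of the set of $l$-elements of $G_{K_1}$. Hence they are equal.

To prove that $K_2$ is $l$-finite, we may pass to corresponding open subgroups and assume that both fields contain $\mu_{2l}$. Consider the following property of such a field $K$:
\begin{quotation}
\noindent $(*)$: For all $\alpha,\beta\in\Br(K)[l]$ there is $\gamma\in\Br(K)[l]$ such that $\gamma_v=\alpha_v$ whenever $\beta_v\ne0$, and $\gamma_v=0$ whenever $\beta_v=0$.
\end{quotation}
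Only $l$-finite places impose a condition. So, by \eqref{brauer} and Proposition \ref{correspondence}, $K_1$ satisfies $(*)$ if and only if $K_2$ does. It remains to show that $K$ satisfies $(*)$ if and only if $K$ is not $l$-finite.

Suppose that $K$ is not $l$-finite. Let $\alpha,\beta$ come from $\Br(F)[l]$, where $F\subseteq K$ is a number field containing $\mu_{2l}$. For a place $u$ of $F$, put $\gamma_u=\alpha_u$ if $\beta_u\ne0$, and $\gamma_u=0$ otherwise. In both cases $\gamma_u$ is a multiple of $\beta_u$. Choose a finite extension $E/F$ in $K$ of degree divisible by $l$. The restrictions of the $\gamma_u$ to the places of $E$ have invariants summing to $[E:F]\sum_u\inv_u\gamma_u=0$. So they come from a class $\gamma\in\Br(E)[l]$, whose image in $\Br(K)$ is as required.

Suppose instead that $K$ is $l$-finite. Choose a number field $F\subseteq K$ containing $\mu_{2l}$ with $l\nmid[K:F]$, and three distinct places $u_0,u_1,u_2$ of $F$. Take $\alpha,\beta\in\Br(F)[l]$ that are locally nonzero exactly at $\{u_0,u_1\}$ and at $\{u_0,u_2\}$, respectively. Assume that $\gamma$ as in $(*)$ exists and comes from $\Br(E)[l]$, where $E$ is a number field between $F$ and $K$. Then $\gamma_v=\alpha_v$ for the places $v$ of $K$ above $u_0$, and $\gamma_v=0$ for all other places. By Lemma \ref{places}(i), the same holds at the places of $E$. The invariants of $\gamma$ therefore sum to $[E:F]\inv_{u_0}\alpha\ne0$, a contradiction.
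\end{proof}

For a place $v$ of $\Qbar$ that is $l$-finite for $K_1$, we abbreviate $\varphi(v|_{\Omega_1})$ to $\varphi(v)$. We call $v$ \emph{matched} if $p_{\varphi(v)}=p_v$. This depends only on $v|_{K_1}$, since $\varphi(hv)=\varphi(\rho_1(h))\varphi(v)$ for $h\in G_{K_1}$.

\begin{prop}\label{criterion}
Suppose that $K_1$ is $l$-finite, and let $V_0\subseteq G_\Q$ be an open subgroup. Suppose that, for every $l$-element $x\in G_{K_1}\cap V_0$ and every sufficiently small open normal subgroup $V\subseteq G_\Q$, some matched place approximates $(x,V)$. Then $\varphi$ is field-theoretic.
\end{prop}

\begin{proof}
Fix $x$ and $V$, and let $v$ be a matched place approximating $(x,V)$. Choose an $l$-element $x'\in G_{K_1}\cap D_v\cap xV$. Let $w$ be a place of $\Qbar$ above $\varphi(v)$, and lift $\varphi\rho_1(x')$ to an $l$-element $y\in G_{K_2}\cap D_w$. As $v$ is matched, $w=gv$ for some $g\in G_\Q$.

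The image of an $l$-element of $D_w$ in $D_w/I_w=\widehat\Z$ is an element $a$ of the factor $\Z_l$, and $\lambda$ takes the value $a\log p_w$ on it. We have $\log p_w\ne0$, and $\lambda(y)=\lambda(gx'g^{-1})$ by Proposition \ref{transfer}. So $y$ and $gx'g^{-1}$ are congruent modulo $I_w\subseteq V$. Hence the closed set
\[
\{(x',y,g)\in G_{K_1}\times G_{K_2}\times G_\Q \mid x'\in xV,\ \rho_2(y)=\varphi\rho_1(x'),\ y\in gxg^{-1}V\}
\]
is nonempty. Intersecting over all $V$, we obtain a $G_\Q$-conjugate $y\in G_{K_2}$ of $x$ with $\rho_2(y)=\varphi\rho_1(x)$.

Now apply Theorem \ref{inner} to $\varphi\rho_1$ and $\rho_2$, whose kernels $G_{\Omega_1}$ and $G_{\Omega_2}$ have no quotient of order $l$. The resulting $\tau$ maps $K_1$ onto $K_2$ and $\Omega_1$ onto $\Omega_2$, it induces $\varphi$, and $\tau|_{\Omega_1}$ is unique.
\end{proof}

\section{Hecke characters and residue characteristics}\label{secchar}

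By a \emph{character} we mean a continuous homomorphism to the additive group $\Q_l$. If $K_i\subseteq L\subseteq\Omega_i$, then every character of $G_L$ factors through $\Gal(\Omega_i/L)$.

Let $E$ be a number field and $\theta$ a character of $G_E$. Then $\theta$ is unramified outside $l$. For a place $u\mid l$, let $\mathrm{rec}_u$ be the local reciprocity map, normalized by arithmetic Frobenius. There are unique $c_\sigma\in\Qbar_l$, indexed by the embeddings $\sigma:E\to\Qbar_l$ that induce $u$, such that
\[
-\theta(\mathrm{rec}_u(z))=\sum_\sigma c_\sigma\log\sigma(z)
\]
for all units $z$ of $E_u$. We call the $c_\sigma$ the \emph{weights} of $\theta$. All weights of $\lambda$ equal $1$. The weights at $u$ vanish if and only if $\theta$ is unramified at $u$. By finiteness of the class number, $\theta$ is determined by its weights.

For a place $u\nmid l$, there is a unique $s_\theta(u)\in\Q_l$ such that $\theta=s_\theta(u)\lambda$ on the decomposition groups at $u$. If $\beta\in E$ generates a positive power of the prime ideal $u$, then the reciprocity law gives
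\begin{equation}\label{slope}
s_\theta(u)=\frac{\sum_\sigma c_\sigma\log\sigma(\beta)}{\sum_\sigma\log\sigma(\beta)},
\end{equation}
where $\sigma$ runs over all embeddings $E\to\Qbar_l$. The denominator is a positive integer multiple of $\log p_u$.

A character of $G_K$, with $K$ of infinite degree, need not come from a number field. If $K$ is $l$-finite, it can be averaged down to one.

\begin{lem}\label{average}
Let $K$ be $l$-finite, and let $E$ range over the number fields in $K$ with $l\nmid[K:E]$. There are $\Q_l$-linear maps $\theta\mapsto\theta_E$, from characters of $G_K$ to characters of $G_E$, with the following properties.
\begin{enumerate}
\item If $\theta$ is the restriction of a character of $G_E$, then $\theta_E$ is that character. If $E\subseteq E'$, then $\theta_E=[E':E]^{-1}\cores_{E'/E}\theta_{E'}$.
\item As $E$ grows, $\theta_E|_{G_K}$ converges uniformly to $\theta$.
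\item Let $u$ be a place of $E$. Suppose that $\theta$ vanishes on $G_K\cap I_v$ \textup{(}respectively, on $G_K\cap D_v$\textup{)} for all $v\mid u$ that are $l$-finite for $K$. Then $\theta_E$ is unramified \textup{(}respectively, locally trivial\textup{)} at $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the image of a character is compact, it suffices to treat characters with values in $\Z_l$. For each $n$, the reduction of $\theta$ modulo $l^n$ extends to a homomorphism $\theta_n:G_{E'}\to\Z/l^n\Z$, for all sufficiently large $E'\supseteq E$. The extension is unique, since $l\nmid[K:E']$. The class $[E':E]^{-1}\cores_{E'/E}\theta_n$ does not depend on $E'$, because corestriction after restriction is multiplication by the degree. These classes are compatible as $n$ varies, and we let $\theta_E$ be their limit. Properties (i) and (ii) follow from the construction.

For (iii), let $u'\mid u$ be a place of $E'$. Choose $v\mid u'$ with $l\nmid[K_v:E'_{u'}]$, using Lemma \ref{places}(i). The inertia and decomposition groups at $v$ in $G_K$ have index prime to $l$ in those in $G_{E'}$. So $\theta_n$ is unramified (respectively, locally trivial) at every $u'\mid u$. Under class field theory, corestriction corresponds to restriction from the id\`eles of $E'$ to those of $E$. Hence $\cores_{E'/E}\theta_n$ has the same property at $u$.
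\end{proof}

We use the $l$-adic six exponentials theorem \cite{Se1} in the following form.

\begin{thm}[Six exponentials]\label{six}
Let $y_1,y_2,y_3\in\mathcal L$ be linearly independent over $\Q$, and let $t\in\Q_l$. If $ty_1,ty_2,ty_3\in\mathcal L$, then $t\in\Q$.
\end{thm}

To pass from the usual formulation to this one, multiply the $y_j$ by a large power of $l$. The six numbers $\exp(y_j)$ and $\exp(ty_j)$ are then defined and algebraic, so $1$ and $t$ are linearly dependent over $\Q$.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\varphi$ is induced by $\tau$, take $g$ to be the map induced by $\tau^{-1}$. Conversely, suppose that $g$ is given. By Proposition \ref{transfer}, $K_2$ is $l$-finite and $\lambda\varphi=\lambda$.

Choose a prime $r$ that splits completely in $\Q(\mu_{2l},l^{1/l})$. The subfield of degree $l$ of $\Q(\mu_r)$ is totally real, $l$ splits completely in it, and it lies in the $l$-closed field $\Omega_1$. Let $k$ be its compositum with the given imaginary quadratic field. Then $k\subseteq\Omega_1$ is an imaginary abelian field of degree $2l$ in which $l$ splits completely.

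Let $c=(c_\sigma)$ be a family of integers, indexed by the embeddings $\sigma:k\to\Q_l$, such that $c_\sigma+c_{\bar\sigma}$ does not depend on $\sigma$. Here $\bar\sigma$ is the composite of $\sigma$ with complex conjugation on $k$. Such families form a lattice of rank $l+1\ge3$. The function $\sum_\sigma c_\sigma\log\sigma(z)$ vanishes on the real units of $k$, and hence on all units. By class field theory there is a character $\psi$ of $G_k$ with weights $c$. For $x\in X_1$, let $c(x)$ be the weight at the unique embedding that induces $x|_k$. Then $c:X_1\to\Z$ is locally constant, and $\psi=c(x)\lambda$ on $W_{1,x}$.

The function $c\circ g$ on $X_2$ is locally constant. By compactness, its value at $w$ depends only on the restriction of $w$ to some number field $E_0\subseteq\Omega_2$. Choose a finite extension $L$ of $K_2$ in $\Omega_2$ such that $E_0\subseteq L$ and $\varphi^{-1}(\Gal(\Omega_2/L))$ fixes $k$. Enlarging $E_0$, we may assume that $l\nmid[L:E_0]$. Let $\theta$ be the character $\psi\varphi^{-1}\rho_2$ of $G_L$.

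\begin{quotation}
Claim: The character $\theta_{E_0}$ has integer weights, and $\theta$ is its restriction to $G_L$.
\end{quotation}

Let $w\mid l$ be $l$-finite for $L$. By the hypothesis on $g$, the character $\theta-c(g(w))\lambda$ vanishes on the wild inertia group of $G_L$ at $w$. It then vanishes on the whole inertia group, since the quotient has order prime to $l$. Let $E$ be a number field between $E_0$ and $L$. By Lemma \ref{average}(i) and (iii), for every $w\in X_2$ the character $\theta_E-c(g(w))\lambda$ is unramified at $w|_E$. Thus the weights of $\theta_E$ at $w|_E$ equal the integer $c(g(w))$. Moreover, $\theta_E-\theta_{E_0}|_{G_E}$ is unramified everywhere, hence zero. Lemma \ref{average}(ii) now proves the claim.

Let $v$ be a place of $\Omega_1$ that is $l$-finite for $K_1$, and suppose that $p=p_v$ is different from $l$ and splits completely in $k$. Put $w=\varphi(v)$ and $p'=p_w$. By Proposition \ref{correspondence}(ii), $p'\ne l$. On the decomposition group at $w$ in $\Gal(\Omega_2/L)$, the character $\theta$ equals both $s_\psi(v|_k)\lambda$ and $s_{\theta_{E_0}}(w|_{E_0})\lambda$. Since $w$ is $l$-finite, $\lambda$ is nonzero on this group. Hence
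\[
s_\psi(v|_k)=s_{\theta_{E_0}}(w|_{E_0}).
\]
By the claim and \eqref{slope}, the right-hand side lies in $(\log p')^{-1}\mathcal L$. Let $\beta\in k$ generate a positive power of $v|_k$. Applying \eqref{slope} to the left-hand side gives
\begin{equation}\label{multiplier}
\frac{\log p'}{\log p}\cdot\sum_\sigma c_\sigma\log\sigma(\beta)\in\mathcal L .
\end{equation}
This holds for every family $c$ as above, and $p$, $p'$, $\beta$ do not depend on $c$.

Since $p$ splits completely in $k$, the conjugates of $\beta$ are multiplicatively independent. So the numbers $\log\sigma(\beta)$ are linearly independent over $\Q$, and the sums in \eqref{multiplier} span a subspace of $\mathcal L$ of dimension $l+1\ge3$. By Theorem \ref{six}, $\log p'/\log p$ is rational. Thus $p$ and $p'$ are multiplicatively dependent, so $p=p'$.

Finally, put $V_0=G_k$. Let $x\in G_{K_1}\cap V_0$ be an $l$-element, and let $V\subseteq V_0$ be small enough. By Lemma \ref{cheb}(ii), some place $v$ approximates $(x,V)$. Then $D_v\subseteq G_k$, so $p_v$ splits completely in $k$, and $v$ is matched. Proposition \ref{criterion} shows that $\varphi$ is field-theoretic.
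\end{proof}

\section{The Neukirch--Uchida theorem for $l$-admissible fields}\label{secNU}

We now use tame ramification above $l$ to verify the condition of Theorem \ref{thmC}. First we check the examples of $l$-admissible fields given in the Introduction.

\begin{prop}\label{admissible}
An $l$-finite field $K$ is $l$-admissible in each of the following cases:
\begin{enumerate}
\item the ramification indices of the places of $K$ above $l$ are bounded;
\item the residue degree of $l$ in $\widetilde K$ is $l$-finite.
\end{enumerate}
In particular, every $l$-quasi-number field is $l$-admissible.
\end{prop}

\begin{proof}
For $n\ge1$, put $a=l^{l^{n-1}}$, and let $q_n$ be a prime factor of $1+a+\dots+a^{l-1}$. Then $q_n\ne l$, so $a\not\equiv1\pmod{q_n}$, while $a^l\equiv1\pmod{q_n}$. Thus $l$ has order $l^n$ modulo $q_n$. It suffices to show that $q_n\nmid e(K)$ for large $n$.

In case (i), let $m$ be a bound. An inertia group of $\widetilde K/\Q$ at $l$ acts faithfully on the embeddings $K\to\widetilde K$, with orbits of size at most $m$. So its order has no prime factor larger than $m$. In case (ii), recall that the tame inertia group of a finite Galois extension embeds in the multiplicative group of the residue field. So if $q_n\mid e(K)$, then $l^n$ divides the residue degree of $l$ in $\widetilde K$.
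\end{proof}

\begin{example}\label{sylowexample}
Let $M$ be the maximal extension of $\Q$ unramified at $l$, and let $K$ be the fixed field of a Sylow $l$-subgroup of $\Gal(M/\Q)$. Then $K$ is $l$-admissible, and $q^\infty$ divides $[K:\Q]$ for every prime $q\ne l$. By Krasner's lemma and weak approximation, $M_v$ is algebraically closed whenever $p_v\ne l$. So $G_K\cap D_v$ is a pro-$l$ group for all such $v$.
\end{example}

The next lemma is a standard variant of F.~K.~Schmidt's theorem on henselian valuations; compare \cite[\S5]{KS}.

\begin{lem}\label{schmidt}
Let $q$ be a prime and $\Omega/K$ a Galois extension of subfields of $\Qbar$, with $\Omega$ $q$-closed. Then the decomposition groups of two distinct places $v$, $v'$ of $\Omega$ intersect in a group of order prime to $q$.
\end{lem}

\begin{proof}
Let $E$ be the fixed field of a Sylow $q$-subgroup of the intersection. Then $\mu_q\subseteq E$. The places $v|_E$ and $v'|_E$ extend uniquely to $\Omega$, so they are distinct. Suppose that $E\ne\Omega$. Then some $a\in E^\times$ is not a $q$-th power in $E$. As $v|_E$ does not split in $E(a^{1/q})$, the element $a$ is not a $q$-th power in $E_v$ either. By weak approximation, there is $b\in E^\times$ with $b\in aE_v^{\times q}$ and $b\in E_{v'}^{\times q}$. Then $E(b^{1/q})\subseteq\Omega$ has degree $q$ over $E$, and $v'|_E$ splits in it. This is a contradiction.
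\end{proof}

\begin{thm}\label{main}
Suppose that $K_1$ is $l$-finite. Let $Q$ be a set of primes different from $l$ such that
\begin{itemize}
\item $e(K_1)$ is $q$-finite for every $q\in Q$;
\item the orders of $l$ modulo the primes in $Q$ are divisible by arbitrarily large powers of $l$.
\end{itemize}
If $\Omega_1$ is $r$-closed for every $r\in Q\cup\{2,l\}$, and $\Omega_2$ is $l$-closed, then $\varphi$ is field-theoretic.
\end{thm}

\begin{proof}
Since $\Omega_1$ is $2$-closed, it contains every quadratic field. By Theorem \ref{thmC} and Proposition \ref{correspondence}(ii), it suffices to prove the following two claims.

\begin{quotation}
Claim \ref*{main}.A: If $v\in X_1$ is $l$-finite for $K_1$, then $\varphi^{-1}(W_{2,\varphi(v)})\subseteq W_{1,v}$.
\end{quotation}

The group $A=\varphi^{-1}(W_{2,\varphi(v)})$ is a normal pro-$l$ subgroup of $\Pi_{1,v}$. Its image in $\Pi_{1,v}/W_{1,v}$ commutes with the tame inertia group, which is normal and has order prime to $l$. Let $q\in Q$. The ramification index of $K_1$ at $v$ is $q$-finite, while $\Omega_1$ contains all $q$-power roots of $l$. So the pro-$q$ part of the tame inertia group is isomorphic to $\Z_q$, and $\Pi_{1,v}$ acts on it through the $q$-adic cyclotomic character. Hence $A$ fixes $\mu_q$.

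By the hypothesis on $Q$, the compositum of the fields $\F_l(\mu_q)$, $q\in Q$, contains the $\Z_l$-extension of $\F_l$. The pro-$l$ group $A$ therefore acts trivially on the residue field of $v$. Being a pro-$l$ subgroup of the inertia group, it lies in $W_{1,v}$.

\begin{quotation}
Claim \ref*{main}.B: There is a continuous map $g:X_2\to X_1$ such that $g(\varphi(v))=v$ for every $v\in X_1$ that is $l$-finite for $K_1$.
\end{quotation}

Let $Z\subseteq X_1\times X_2$ be the closure of the set of these pairs $(v,\varphi(v))$. The projection $Z\to X_2$ has closed image. The image is dense, by Proposition \ref{transfer} and Lemma \ref{places}(ii), so the projection is surjective. We shall show that it is injective. It is then a homeomorphism, and the claim follows.

For $v\in X_1$, choose a place $\tilde v$ of $\Qbar$ above $v$, and put
\[
T_v=\rho_1(G_{\widetilde K_1}\cap I_{\tilde v})\subseteq\Pi_{1,v}.
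\]
This does not depend on $\tilde v$, and $T_{hv}=hT_vh^{-1}$ for $h\in\Pi_1$. Fix $q\in Q$. The fixed field of $T_v$ has ramification index dividing $e(K_1)$ at $v$. This index is $q$-finite, whereas that of $\Omega_1$ is not. In particular, $q$ divides the order of $T_v$.

We first check that
\begin{equation}\label{fixes}
\varphi(T_v)\subseteq\Pi_{2,w}\qquad\text{for all }(v,w)\in Z.
\end{equation}
Write $(v,w)$ as the limit of a sequence $(v_n,\varphi(v_n))$. Fix a place $\tilde v_0\mid l$ of $\Qbar$, and choose $\sigma_n\in G_\Q$ such that $\sigma_n\tilde v_0$ lies above $v_n$. After passing to a subsequence, $\sigma_n$ converges to some $\sigma$, and $\sigma\tilde v_0$ lies above $v$. Let $z\in G_{\widetilde K_1}\cap I_{\tilde v_0}$. Since $G_{\widetilde K_1}$ is normal in $G_\Q$, the element $\varphi\rho_1(\sigma_nz\sigma_n^{-1})$ is defined, and it fixes $\varphi(v_n)$. In the limit, $\varphi\rho_1(\sigma z\sigma^{-1})$ fixes $w$. This proves \eqref{fixes}.

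Suppose now that $(v,w)$ and $(v',w)$ lie in $Z$, with $v\ne v'$. By \eqref{fixes}, the group $J=\varphi^{-1}(\Pi_{2,w})$ contains $T_v$ and $T_{v'}$. By Lemma \ref{schmidt}, some $h\in T_v$ moves $v'$. Then $v$, $v'$ and $v''=hv'$ are distinct, and $J$ also contains $T_{v''}$.

Choose an open subgroup $U\subseteq J$ whose fixed field $E$ contains $\mu_q$ and separates these three places. At each of them, the ramification index of $E$ is $q$-finite, so the value group is not $q$-divisible. By weak approximation, $H^1(U,\F_q)\cong E^\times/E^{\times q}$ has dimension at least $3$. But $\varphi(U)$ is a subquotient of $G_{\Q_l}$ and $q\ne l$, so its Sylow $q$-subgroups are generated by two elements. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corB}]
A subfield of $\Qbar$ with no nontrivial abelian extension is $r$-closed for every $r$. So Theorem \ref{main} shows that all the isomorphisms in Theorem \ref{thmA} are field-theoretic. In particular, the elements $\tau\in G_\Q$ with $\tau(K_1)=K_2$ correspond bijectively to the isomorphisms $G_{K_1}\isom G_{K_2}$. Dividing both sets by the action of $G_{K_2}$ gives the bijection in Theorem \ref{thmA}. For Corollary \ref{corB}, use Proposition \ref{admissible}(i), and take $K_2$ to be the fixed field of the image of the homomorphism.
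\end{proof}

\begin{rem}\label{poprem}
The condition on $[K:\Q]$ in Corollary \ref{corB} cannot be omitted. Let $K$ be the field of all totally $l$-adic numbers, in which $l$ is unramified. By a theorem of Pop \cite{P}, $G_K$ is a free product of groups $D_v$, $v\mid l$, indexed by an infinite profinite space. Splitting this space into two nonempty open parts writes $G_K$ as a free product $A*B$. The automorphism that is the identity on $A$ and a nontrivial inner automorphism on $B$ fixes some $D_v$ pointwise. As $D_v$ has trivial centralizer in $G_\Q$, this automorphism is not induced by an element of $G_\Q$.
\end{rem}

\section{Pro-$l$ Galois groups of $l$-quasi-number fields}\label{secprol}

In this section $K_1$ is an $l$-quasi-number field, and $\Omega_1$, $\Omega_2$ are only assumed to be $l$-closed. Every place is then $l$-finite for $K_1$, so $\varphi(v)$ is defined for all $v$.

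\begin{lem}\label{continuity}
The map $v\mapsto\varphi(v)$, from the places of $\Omega_1$ to the places of $\Omega_2$, is continuous.
\end{lem}

\begin{proof}
Restriction of places from $\Qbar$ to $\Omega_1$ is a quotient map. So it suffices to show that if $v_n\to v$ are places of $\Qbar$, then a subsequence of $w_n=\varphi(v_n)$ converges to $\varphi(v)$. After passing to a subsequence, we may write $v_n=\sigma_nv$ with $\sigma_n\to1$ in $G_\Q$.

Put $N=G_{\widetilde K_1}\cap D_v$ and $J=\varphi\rho_1(N)$. Since $[D_v:N]$ is $l$-finite, $J$ has $l$-finite index in $\Pi_{2,\varphi(v)}$. For the same reason, $N$ acts on the field generated by all $l$-power roots of $p_v$ through an open subgroup of $\Z_l\rtimes\Z_l^\times$. This field lies in $\Omega_1$, so $J$ is nonabelian. For each $z\in N$, the element $\varphi\rho_1(z)$ is the limit of the elements $\varphi\rho_1(\sigma_nz\sigma_n^{-1})\in\Pi_{2,w_n}$.

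A finite extension of $K_2$ is ramified above only finitely many primes. So if the $p_{w_n}$ were unbounded, then in any given finite quotient of $\Pi_2$ the image of $\Pi_{2,w_n}$ would be cyclic for infinitely many $n$. This would make $J$ abelian. Hence the $p_{w_n}$ are bounded, and a subsequence of $w_n$ converges to a place $w$. This place is fixed by $J$, so $w=\varphi(v)$ by Proposition \ref{correspondence}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}\textup{(i)}]
By Proposition \ref{correspondence} and Lemma \ref{continuity}, $v\mapsto\varphi(v)$ is a continuous injection $X_1\to X_2$. Its image is compact, and it is dense by Proposition \ref{transfer} and Lemma \ref{places}(ii). So the map is a homeomorphism. Apply Theorem \ref{thmC} to its inverse.
\end{proof}

Without information on inertia at $l$, we do not know in advance that a transported character comes from a number field. Its average over a place of a number field is nevertheless a finite sum with rational coefficients, by Lemma \ref{continuity}. This allows us to adapt the independence argument of \cite[\S3]{Sh2}.

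\begin{proof}[Proof of Theorem \ref{thmD}\textup{(ii)}]
We may replace $\Pi_1$ and $\Pi_2$ by corresponding open normal subgroups. Indeed, a finite extension of an $l$-quasi-number field is again one. If the restriction of $\varphi$ is field-theoretic and induced by $\tau$, then it is also induced by $\varphi(h)\tau h^{-1}$ for each $h\in\Pi_1$, and uniqueness gives $\varphi(h)=\tau h\tau^{-1}$. So we may assume that $K_2$ contains $k=\Q(\mu_{2l})$.

Since $k$ is totally imaginary, $G_k$ has a character $\psi$ that is not a multiple of $\lambda$. By Proposition \ref{transfer}, $K_2$ is $l$-finite, so $\psi$ and $\lambda$ remain linearly independent on $G_{K_2}$. As $\lambda\varphi=\lambda$, the character $\theta=\psi\varphi\rho_1$ of $G_{K_1}$ is not a multiple of $\lambda$. Let $E\subseteq K_1$ be any number field large enough that $l\nmid[K_1:E]$ and that $\theta_E$ is not a multiple of $\lambda$; see Lemma \ref{average}(ii). Then the weights $c_\sigma$ of $\theta_E$ are not all equal.

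\begin{quotation}
Claim: For all but finitely many places $u$ of $E$ with $E_u=\Q_{p_u}$, some place of $K_1$ above $u$ is matched.
\end{quotation}

Let $u\nmid l$ be a place of $E$. For $v\mid u$, we have $\theta=s_\psi(\varphi(v)|_k)\lambda$ on $G_{K_1}\cap D_v$. The place $\varphi(v)|_k$ depends only on $v|_{K_1}$, and it is a locally constant function of $v$ by Lemma \ref{continuity}. By compactness, for $v\mid u$ it depends only on $v|_{E'}$, for some number field $E'$ between $E$ and $K_1$. Denote it by $\mathfrak p(u')$, where $u'=v|_{E'}$. Lemma \ref{average}(iii) gives $s_{\theta_{E'}}(u')=s_\psi(\mathfrak p(u'))$. Taking the corestriction, we obtain
\begin{equation}\label{markov}
s_{\theta_E}(u)=\sum_{u'\mid u}\frac{[E'_{u'}:E_u]}{[E':E]}\,s_\psi(\mathfrak p(u')).
\end{equation}

For a set $S$ of primes different from $l$, let $\Lambda_S\subseteq\Qbar_l$ be the field generated by the logarithms of the algebraic numbers that are units at all places not above $S$. Write $\Lambda$ for this field when $S$ consists of all primes different from $l$. Let $C$ be the finite set of all weights of $\theta_E$ and of $\psi$. Since $\Lambda$ is the directed union of the $\Lambda_S$ with $S$ finite, there is a finite set $S$ such that $C$ has the same transcendence degree over $\Lambda_S$ as over $\Lambda$.

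Suppose that $E_u=\Q_p$ with $p\notin S\cup\{l\}$. Let $\Lambda'$ be the field attached to the set of all primes different from $p$ and $l$. Let $\beta\in E$ generate a positive power of $u$, and put $x_\sigma=\log\sigma(\beta)$. Only one embedding $E\to\Qbar_p$ induces $u$. Hence the conjugates $\sigma(\beta)$ have nonempty, pairwise disjoint sets of prime divisors above $p$. It follows that the $x_\sigma$ are linearly independent over $\Q$ modulo the span of the logarithms that generate $\Lambda'$. By $(\mathrm{AI}_l)$, they are algebraically independent over $\Lambda'$. Since
\[
\Lambda_S\subseteq\Lambda'\subseteq\Lambda'((x_\sigma)_\sigma)\subseteq\Lambda,
\]
the transcendence degree of $C$ is the same over the two middle fields. So the $x_\sigma$ remain algebraically independent over $\Lambda'(C)$.

If no place of $K_1$ above $u$ is matched, then no $\mathfrak p(u')$ lies above $p$ or $l$. By \eqref{markov}, and by \eqref{slope} applied to $\psi$, the number $s=s_{\theta_E}(u)$ lies in $\Lambda'(C)$. On the other hand, \eqref{slope} applied to $\theta_E$ gives $\sum_\sigma(c_\sigma-s)x_\sigma=0$. Hence all the $c_\sigma$ equal $s$, a contradiction. This proves the claim.

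Choose an open normal subgroup $V_0\subseteq G_\Q$ containing $G_{\widetilde K_1}$ with index prime to $l$. Then every $l$-element of $V_0$ lies in $G_{K_1}$. Let $x$ be such an element. Let $V\subseteq V_0$ be an open normal subgroup of $G_\Q$, so small that the claim applies to the fixed field $E$ of $G_{K_1}V$. By Lemma \ref{cheb}(i) and the claim, some matched place $v$ satisfies condition (a) of Definition \ref{approxdef}. Then $D_v\subseteq V_0$, so condition (b) holds as well. By Proposition \ref{criterion}, $\varphi$ is field-theoretic.
\end{proof}

\end{document}
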